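\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theo}{Theorem}
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{tr}[theorem]{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{pr}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ch}{\mathsf{ch}\,}
\newcommand{\pair}[2]{\langle #1,#2^{\vee}\rangle}

\begin{document}
\title{Blocks for basic classical and queer supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine, by closed formulas, the blocks of the general linear, orthosymplectic and queer supergroups and of $D(2|1;\zeta)$ in characteristic $p>2$, and of $G(3)$ and $F(4)$ in characteristic $p>3$. The main step holds for every quasi-reductive supergroup $G$: the blocks of $G$ are cut out by the blocks of its Frobenius thickenings $G_rT$.
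\end{abstract}
\maketitle

\section*{Introduction}

The blocks of a reductive group in positive characteristic were found in two stages. The linkage principle, proved in general by Andersen \cite{and}, gives a necessary condition for two simple modules to lie in one block. The exact condition was obtained by Humphreys and Jantzen \cite{hj} for most weights, and by Donkin \cite{don} for all of them.

For $GL(m|n)$, a necessary condition was given by Kujawa \cite{kuj}. Marko and Zubkov \cite{mz1} then proved that two dominant weights lie in one block exactly when they are joined by a chain of dominant weights of the following kind. Each step either stays in a block of $GL(m)\times GL(n)$, or changes a weight $\lambda$ by an odd root $\beta$ with $p\mid(\lambda+\rho,\beta)$. In this paper we replace the existence of a chain by a closed formula, and we prove the formula for the orthosymplectic, queer and exceptional supergroups as well.

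Let $K$ be an algebraically closed field of characteristic $p>2$. We call $G$ {\it classical} if it is one of
\[GL(m|n),\quad SpO(2m|n),\quad Q(n),\quad D(2|1;\zeta),\quad G(3),\quad F(4).\]
Here $SpO(2m|n)$ has even part $Sp(2m)\times SO(n)$, the exceptional supergroups are those of \cite{csw}, and $\zeta\neq 0,-1$. For $G(3)$ and $F(4)$ we assume $p>3$.

Let $X$ be the character group of a maximal torus $T$, let $\Phi=\Phi_0\cup\Phi_1$ be the set of even and odd roots, and let $W$ be the Weyl group of $\Phi_0$. Fix a positive system, with half sums $\rho_0$ and $\rho_1$ of positive even and odd roots, and put $\rho=\rho_0-\rho_1$. Denote by $X^+$ the set of highest weights of simple $G$-supermodules.

An odd root $\beta$ is {\it isotropic} if $2\beta\notin\Phi$. In this case $h_\beta\in Lie(T)$ denotes the bracket of odd root vectors of weights $\pm\beta$. An element $x\in X+\rho$ is {\it atypical} if $x(h_\beta)=0$ in $K$ for some isotropic $\beta$, and {\it typical} otherwise. For $Q(n)$ and $\beta=\epsilon_i-\epsilon_j$ this equation says $p\mid x_i+x_j$. In the other cases it says that $(x,\beta)=0$ in $K$, for the usual invariant form.

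In the three infinite series, two isotropic roots are {\it disjoint} if they involve no common standard basis vector. In the exceptional types no two roots are considered disjoint.

An even root $\alpha$ is {\it doubled} if $\alpha/2\in\Phi$. Let $v_p$ be the $p$-adic valuation. For $\alpha\in\Phi_0$ and an irreducible component $\Psi$ of $\Phi_0$, put
\[d_\alpha(x)=\begin{cases}0&\text{if $\alpha$ is doubled},\\ v_p(\pair{x}{\alpha})&\text{otherwise},\end{cases}\qquad\quad d_\Psi(x)=\min_{\alpha\in\Psi}d_\alpha(x).\]
We use the conventions $v_p(0)=\infty$ and $p^\infty=0$.

\begin{theo}\label{main}
Let $G$ be classical, let $\lambda,\mu\in X^+$, and put $x=\lambda+\rho$.
\begin{enumerate}
\item If $x$ is typical, then $\lambda$ and $\mu$ lie in one block of $G$ if and only if
\[\mu+\rho\in Wx+\sum_\Psi p^{d_\Psi(x)+1}\Z\Psi .\]
\item If $x$ is atypical, let $S$ be a maximal set of pairwise disjoint isotropic roots $\beta$ with $x(h_\beta)=0$. Then $\lambda$ and $\mu$ lie in one block of $G$ if and only if
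\[\mu+\rho\in W(x+\Z S)+p\Z\Phi .\]
\end{enumerate}
\end{theo}

Thus the higher powers of $p$ in Donkin's theorem play no role for atypical weights. For example, an atypical block of $GL(m|n)$ or $Q(n)$ is determined by its degree and a signed multiset of residues modulo $p$ (Corollary \ref{cores}), and $SpO(2m|n)$ has only finitely many atypical blocks. We also find the blocks of $G_rT$ for every $r$. The theorem of \cite{mz1} is recovered in Remark \ref{recover}.

The closest earlier results are the following. Necessary conditions for linkage are due to Brundan and Kleshchev \cite{bk} for $Q(n)$, and to Marko and Zubkov \cite{mz2} for $SpO(2m|n)$. Shibata \cite{sh3} recently proved that the typical blocks of a class of type I supergroups, including $GL(m|n)$ and $SpO(2m|2)$, are equivalent to blocks of the even subgroup. Hence part (1) is known for these two families, for the first of them already by \cite{mz1}. The blocks of the periplectic supergroup were determined in \cite{mz3}. To our knowledge, no description of all blocks was available for the orthosymplectic and queer series or for the exceptional types.

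The difficulty lies in sufficiency. The arguments of \cite{mz1,sh3} use a parabolic supersubgroup with Levi factor $G_{ev}$, which most classical supergroups do not have. We use the following result instead. Recall that $G$ is {\it quasi-reductive} if its largest even subgroup $G_{ev}$ is connected and reductive.

\begin{theo}\label{general}
Let $G$ be any quasi-reductive supergroup over $K$. Two simple $G$-supermodules lie in one block of $G$ if and only if their restrictions lie in one block of $G_rT$ for all sufficiently large $r$.
\end{theo}

In particular, we never need the explicit descriptions of $X^+$ given in \cite{bk,csw,sw}.

Several ingredients are borrowed. The use of Frobenius kernels and twisted tensor products to study blocks goes back to \cite{hj,don}, and the use of induction from $G_rB$ for large weights is modelled on \cite[II.9]{jan}. The necessary condition for $G_rT$ is proved by Doty's method \cite{doty}, which was carried over to supergroups in \cite{mz1,mz2}. Related results for Lie superalgebras and for small quantum groups are in \cite{ps,vay}.

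The first section collects facts about quasi-reductive supergroups, and the second proves Theorem \ref{general}. The third section treats Levi supersubgroups of rank one. In the fourth we show that they generate the linkage for $G_rT$ and for $G$. In the fifth we compute the resulting classes and obtain Theorem \ref{main}.

\section{Quasi-reductive supergroups and their representations}

In this section and the next, $G$ is an arbitrary quasi-reductive supergroup, with Lie superalgebra $\g=\g_0\oplus\g_1$. The sets $\Phi_0$ and $\Phi_1$ consist of the nonzero weights of $T$ in $\g_0$ and $\g_1$. A {\it module} is a finite-dimensional supermodule. As in \cite{mz1}, we do not distinguish a simple module from its parity shift. Blocks are the classes of the equivalence on simple modules generated by nonsplit extensions.

By \cite{mas}, algebraic supergroups are equivalent to Harish-Chandra pairs $(A,\mathfrak{a})$, where $A$ is an algebraic group scheme and $\mathfrak{a}$ is a Lie superalgebra with $\mathfrak{a}_0=Lie(A)$. Accordingly, a module is a superspace $V$ with actions of $A$ and $\mathfrak{a}$ such that $\mathfrak{a}\otimes V\to V$ is $A$-equivariant and the two actions of $\mathfrak{a}_0$ agree.

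The Frobenius kernel $G_r$ corresponds to the pair $((G_{ev})_r,\g)$. The Frobenius morphism identifies $G/G_r$ with $G_{ev}$, and $V^{[r]}$ denotes the pullback to $G$ of a $G_{ev}$-module $V$. Put $U_r=Dist(G_r)$. Since $Dist(G)=\bigcup_r U_r$, a given $G$-module has the same submodules over $G$ and over $G_r$ once $r$ is large.

We recall the highest weight theory; see \cite{sh1,sh2} and compare \cite[II.9]{jan}. A {\it chamber} is a component of the complement of the root hyperplanes in $Hom(X,\mathbb{R})$. A chamber $C$ defines a set of positive roots and a Borel supersubgroup $B_C=H\ltimes N_C$, where $H$ is the centralizer of $T$. The PBW theorem gives
\[U_r=Dist(N_{-C,r})\otimes Dist(H_r)\otimes Dist(N_{C,r}).\]
A basis of $Dist(N_{C,r})$ consists of ordered monomials in odd root vectors, with exponents at most one, and divided powers of even root vectors, with exponents less than $p^r$.

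For $\lambda\in X$ there is a unique simple $H$-module $\mathfrak{u}(\lambda)$ of weight $\lambda$. It is the simple module of the Clifford superalgebra of the form $\lambda([\ ,\ ])$ on $Lie(H)_1$, so its dimension depends only on $\pm\lambda$ modulo $pX$. Define $G_rT$-modules
\[Z_{r,C}(\lambda)=U_r\otimes_{Dist(B_{C,r})}\mathfrak{u}(\lambda),\qquad Z'_{r,C}(\lambda)=Z_{r,-C}(-\lambda)^* .\]
The first has a simple top $\cL_{r,C}(\lambda)$, which is also the socle of the second. Every simple $G_rT$-module is $\cL_{r,C}(\lambda)$ for a unique $\lambda$. The characters of these modules are linearly independent, so the character of a $G_rT$-module determines its composition factors.

Fix a chamber $C_0$ and omit it from the notation. Order $X$ totally by a functional $\tau\in C_0$ that is injective on $X$. A simple $G$-module is determined by its highest weight $\lambda\in X^+$ and is denoted by $L(\lambda)$. It is generated by its highest weight space under $Dist(N_{-C_0})$. We write $\lambda\sim\mu$ if $L(\lambda)$ and $L(\mu)$ lie in one block of $G$. We write $\lambda\sim_r\mu$ if $\cL_r(\lambda)$ and $\cL_r(\mu)$ lie in one block of $G_rT$.

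\begin{lm}\label{generate}
The equivalence $\sim_r$ on $X$ is generated by the pairs $(\lambda,\mu)$ such that $\cL_r(\mu)$ is a composition factor of $Z_r(\lambda)$ or of $Z'_r(\lambda)$.
\end{lm}
\begin{proof}
Both modules are indecomposable, so such pairs are equivalent. Conversely, let $0\to\cL_r(\mu)\to E\to\cL_r(\lambda)\to0$ be nonsplit, with $\lambda\neq\mu$. If $\lambda>\mu$, then $E$ is generated by its highest weight space $\mathfrak{u}(\lambda)$, so it is a quotient of $Z_r(\lambda)$. If $\lambda<\mu$, the same argument for $E^*$ and $-C_0$ embeds $E$ in $Z'_r(\mu)$.
\end{proof}

Put $B^-=B_{-C_0}$ and $P=G_rB^-$. The Harish-Chandra pair of $P$ is $(A,\g)$, where $A=(G_{ev})_rB^-_{ev}$. The module $Z_{r,-C_0}(-\lambda)$ extends to $P$, with $b\in B^-_{ev}$ acting by $b(\xi\otimes v)=Ad(b)\xi\otimes bv$ (see \cite[\S2]{mz1} and \cite[I.8.20]{jan}). Hence $Z'_r(\lambda)$ extends to $P$ too.

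\begin{lm}\label{Psimple}
Every simple $P$-module $E$ is simple over $G_rT$.
\end{lm}
\begin{proof}
The $G_r$-socle of $E$ is stable under $B^-_{ev}(K)$, hence under the reduced group $B^-_{ev}$, hence under $P$. So $E$ is semisimple over $G_r$. It is then semisimple over $G_rT$, because $G_rT/G_r$ is a torus.

The lowest weight space of $E$ contains some $\mathfrak{u}(\eta)$, which is $B^-$-stable. Thus $U_r\mathfrak{u}(\eta)$ is $P$-stable and equals $E$. Therefore $E$ is a semisimple quotient of $Z_{r,-C_0}(\eta)$, whose top is simple.
\end{proof}

\section{Comparison of blocks of $G$ and $G_rT$}

In this section we move a pair of weights far into the dominant cone without changing their blocks. There, each link for $G_rT$ gives a link for $G$. For $k\geq1$ put $\nu_k=2kp\rho_0$. This is a regular dominant weight of $G_{ev}$, and it lies in $p\Z\Phi_0$.

\begin{lm}\label{twist}
If $\lambda\in X^+$ and $L(\lambda)$ is simple over $G_r$, then $\lambda+p^r\nu_k\in X^+$ and $\lambda\sim\lambda+p^r\nu_k$ for all $k$.
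\end{lm}
\begin{proof}
Let $V$ be a purely even $G_{ev}$-module. The even $G_r$-endomorphisms of $L(\lambda)$ are scalars. Hence every $G_r$-submodule of $L(\lambda)\otimes V^{[r]}$ equals $L(\lambda)\otimes V'$ for a subspace $V'$ of $V$. It is $G$-stable exactly when $V'$ is $G_{ev}$-stable. Therefore the exact functor $V\mapsto L(\lambda)\otimes V^{[r]}$ sends the simple module of highest weight $\nu$ to $L(\lambda+p^r\nu)$, and it sends nonsplit extensions to nonsplit extensions.

It remains to use a special case of the description of blocks of reductive groups (\cite{hj,don}, \cite[II.7.2]{jan}): every dominant weight in $p\Z\Phi_0$ lies in the $G_{ev}$-block of $0$.
\end{proof}

For a $P$-module $E$ let $I(E)=ind_A^{G_{ev}}E$. This is the space of morphisms $f:G_{ev}\to E$ with $f(ga)=a^{-1}f(g)$ for $a\in A$. Let $\xi\in\g$ act on it by
\[(\xi f)(g)=(Ad(g^{-1})\xi)\,f(g).\]
This defines a $G_{ev}$-equivariant action of $\g$. Since $Lie(A)=\g_0$, it agrees on $\g_0$ with the derivative of left translation. Thus $I$ is a left exact functor from $P$-modules to $G$-modules. Evaluation at $1$ is a $P$-homomorphism $I(E)\to E$, and it is nonzero on every nonzero $G$-submodule.

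We say that a nonzero $P$-module has {\it type} $\eta$ if each of its nonzero submodules has highest weight $\eta$. For example, $Z'_r(\eta)$ has type $\eta$, and so does a simple $P$-module of highest weight $\eta$.

\begin{lm}\label{type}
If $E$ has type $\eta$ and $I(E)\neq0$, then $\eta\in X^+$ and all composition factors of $I(E)$ lie in the block of $L(\eta)$.
\end{lm}
\begin{proof}
Let $L(\kappa)$ be a simple submodule of $I(E)$. Its image in $E$ is nonzero, and is generated under $Dist(N_{-C_0})$ by vectors of weight $\kappa$. So the image has highest weight $\kappa$, and $\kappa=\eta$. Thus the socle of $I(E)$ lies in the block of $L(\eta)$, and all other block components of $I(E)$ vanish.
\end{proof}

\begin{pr}\label{transfer}
Suppose that $\cL_r(\mu)$ is a composition factor of $Z_r(\lambda)$ or of $Z'_r(\lambda)$. Then, for all large $k$, the weights $\lambda+p^r\nu_k$ and $\mu+p^r\nu_k$ belong to $X^+$ and lie in one block of $G$.
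\end{pr}
\begin{proof}
Consider $Z'_r(\lambda)$ first. By Lemma \ref{Psimple}, it has $P$-submodules $E_1\subset E_2$ such that $E=E_2/E_1$ is simple of highest weight $\mu$. Regard $\chi=p^r\nu_k$ as a character of $P$ that is trivial on $G_r$.

The Frobenius morphism identifies $G_{ev}/A$ with the flag variety of $G_{ev}$. Under this identification $\chi$ defines the $k$-th power of the ample line bundle attached to $\nu_1$. The derived functors of $ind_A^{G_{ev}}$ are the cohomology groups of the associated vector bundles (\cite[I.5.12]{jan}). By Serre's theorems on ample line bundles, for all large $k$ we have
\[R^1ind_A^{G_{ev}}(E_1\otimes\chi)=0\qquad\text{and}\qquad I(E\otimes\chi)\neq0 .\]
Hence $I(E\otimes\chi)$ is a nonzero subquotient of $I(Z'_r(\lambda)\otimes\chi)$. The modules $E\otimes\chi$ and $Z'_r(\lambda)\otimes\chi$ have types $\mu+\chi$ and $\lambda+\chi$. Lemma \ref{type} now gives the claim.

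If $\cL_r(\mu)$ occurs in $Z_r(\lambda)$, then its dual $\cL_{r,-C_0}(-\mu)$ occurs in $Z'_{r,-C_0}(-\lambda)$. Apply the first case to the chamber $-C_0$. It gives simple $G$-modules with lowest weights $-\lambda-\chi$ and $-\mu-\chi$ that lie in one block. Their duals are $L(\lambda+\chi)$ and $L(\mu+\chi)$.
\end{proof}

The next statement contains Theorem \ref{general}.

\begin{tr}\label{comparison}
For $\lambda,\mu\in X^+$ the following are equivalent.
\begin{enumerate}
\item $\lambda\sim\mu$.
\item $\lambda\sim_r\mu$ for all large $r$.
\item $\lambda\sim_r\mu$ for some $r$ such that $L(\lambda)$ and $L(\mu)$ are simple over $G_r$.
\end{enumerate}
\end{tr}
\begin{proof}
For each $\eta\in X^+$ and all large $r$, the module $L(\eta)$ is simple over $G_r$ and restricts to $\cL_r(\eta)$. So (2) implies (3). A finite family of nonsplit extensions of simple $G$-modules stays nonsplit over $G_r$ for large $r$. So (1) implies (2).

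Assume (3). Choose a chain $\lambda=\eta_0,\ldots,\eta_t=\mu$ in $X$ whose consecutive terms, in one order or the other, form a pair as in Lemma \ref{generate}. For large $k$, Proposition \ref{transfer} applies to all these pairs. Together with Lemma \ref{twist} it gives
\[\lambda\sim\eta_0+p^r\nu_k\sim\cdots\sim\eta_t+p^r\nu_k\sim\mu .\qedhere\]
\end{proof}

\section{Levi supersubgroups of rank one}

Let $\ell\subset X\otimes\mathbb{R}$ be a line through a root. Let $M=M_\ell$ be the centralizer of the corresponding subtorus of codimension one in $T$. It is quasi-reductive, and its roots are the roots of $G$ lying on $\ell$. In this section we determine the linkage for $M_rT$.

We call $G$ {\it standard} in two situations. In the first, $H=T$, all root spaces are one-dimensional, and the roots on each line $\ell$ are of one of these kinds:
\begin{enumerate}
\item[(a)] two even roots $\pm\alpha$;
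\item[(b)] two odd roots $\pm\beta$;
\item[(c)] odd roots $\pm\beta$ and even roots $\pm\alpha=\pm2\beta$, where $\g_{\pm\beta}$ generate $osp(1|2)$.
\end{enumerate}
In the second, $G=Q(n)$. Then each line is of the following kind:
\begin{enumerate}
\item[(d)] two roots $\pm\alpha$ that are both even and odd, with $M\simeq Q(2)\times Q(1)^{n-2}$.
\end{enumerate}
All classical supergroups are standard. From now on $G$ is standard, and we use the terminology of the introduction.

Let $\rho_0(C)$ and $\rho_1(C)$ be the half sums of the $C$-positive even and odd roots, and put $\rho(C)=\rho_0(C)-\rho_1(C)$. Then $\rho_i(C)-\rho_i\in\Z\Phi$. For $Q(n)$ we have $\rho(C)=0$. The PBW theorem gives
\begin{equation}\label{char}
\ch Z_{r,C}(\eta)=\ch Z'_{r,C}(\eta)=\dim\mathfrak{u}(\eta)\,e^\eta\prod_{\alpha}\frac{1-e^{-p^r\alpha}}{1-e^{-\alpha}}\prod_\beta(1+e^{-\beta}),
\end{equation}
where $\alpha$ and $\beta$ run over the $C$-positive even and odd roots, respectively.

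For the rest of the section, $C$ is a chamber that has $\ell^\perp$ as a wall, and the roots $\alpha,\beta\in\ell$ are taken $C$-positive. The $C$-positive roots outside $\ell$ define a unipotent supersubgroup $N$ normalized by $M$.

\begin{lm}\label{rho}
The number $\pair{\rho(C)}{\alpha}$ equals $1$, $\frac12$ and $0$ in cases (a), (c) and (d), respectively. If $\beta\in\ell$ is isotropic, then $\beta(h_\beta)=\rho(C)(h_\beta)=0$.
\end{lm}
\begin{proof}
Write $\rho(C)=\rho_M+\rho_N$, according to whether a root lies on $\ell$ or not. The even and odd parts of $Lie(N)$ are $M_{ev}$-modules, so $\pair{\rho_N}{\alpha}=0$. This gives the first claim.

Let $h_\beta=[e,f]$. Since $[e,e]=0$, the Jacobi identity gives $[e,h_\beta]=0$. Hence $\beta(h_\beta)=\rho_M(h_\beta)=0$. Finally, $2\rho_N(h_\beta)$ is the supertrace of the supercommutator $[e,f]$ on $Lie(N)$, which is zero.
\end{proof}

It follows that, for $x\in X+\rho$, the number $\pair{x}{\alpha}$ lies in $\frac12+\Z$ if $\alpha$ is doubled and in $\Z$ otherwise. In particular, $Wx\subset x+\Z\Phi$.

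For $1\leq r\leq\infty$, an {\it $r$-move} on $X+\rho$ is a step of one of two forms:
\begin{enumerate}
\item[(E)] $x\mapsto s_\alpha x$ or $x\mapsto x+p^{d_\alpha(x)+1}\alpha$, where $\alpha\in\Phi_0$ and $d_\alpha(x)<r$;
\item[(O)] $x\mapsto x+\beta$, where $\beta$ is isotropic and $x(h_\beta)=0$.
\end{enumerate}
Roots of both signs are allowed here. Let $\approx_r$ be the equivalence generated by the $r$-moves.

We mark modules over $M_rT$ by a superscript $M$. For finite $r$, write $x\to_r y$ if $\cL^M_{r,C}(y-\rho(C))$ is a composition factor of $Z^M_{r,C}(x-\rho(C))$.

\begin{pr}\label{rankone}
The equivalence generated by $\to_r$ coincides with the equivalence generated by the $r$-moves attached to roots on $\ell$.
\end{pr}
\begin{proof}
Put $\eta=x-\rho(C)$ and drop the index $C$. In cases (a)--(c), let $v$ be a highest weight vector of $Z_r^M(\eta)$.

{\it Case (b).} The module $Z^M_r(\eta)$ has basis $v,fv$, and $efv=\eta(h_\beta)v=x(h_\beta)v$ by Lemma \ref{rho}. It is simple if $x(h_\beta)\neq0$. Otherwise its factors have weights $\eta$ and $\eta-\beta$. This is the claim.

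{\it Cases (a) and (c) with $d_\alpha(x)=0$.} We first take $r=1$. Put $a=\pair{x}{\alpha}$.

In case (a), $Z_1^M(\eta)$ has basis $f^jv$ for $0\leq j<p$, and
\[ef^jv=j(a-j)f^{j-1}v.\]
Let $s$ satisfy $0<s<p$ and $s\equiv a\pmod p$, and put $x^\dagger=x-s\alpha$.

In case (c), choose $e\in\g_\beta$ and $f\in\g_{-\beta}$ such that $[e,f]$ is the differential of $\alpha^\vee$. Put $t=\pair{\eta}{\alpha}=a-\frac12$. The vectors $f^jv$ for $0\leq j<2p$ form a basis, and induction on $j$ gives
\[ef^{2i}v=-if^{2i-1}v,\qquad ef^{2i+1}v=(t-i)f^{2i}v .\]
Let $t_0$ satisfy $0\leq t_0<p$ and $t_0\equiv t\pmod p$. Put $s=2t_0+1$ and $x^\dagger=x-s\beta$.

In both cases $f^sv$ is the only basis vector other than $v$ that is killed by $e$. So $x\to_1y$ holds exactly for $y\in\{x,x^\dagger\}$. Passing from $x$ to $x^\dagger$ replaces $s$ by $p-s$ in case (a), and by $2p-s$ in case (c). Thus
\begin{equation}\label{dagger}
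x^\dagger\in s_\alpha x+p\Z\alpha,\qquad x^{\dagger\dagger}=x-p\alpha .
\end{equation}

Now let $r$ be arbitrary. The vector $f^sv$ is still primitive in $Z^M_r(\eta)$, because the divided powers of exponent at least $p$ kill it for weight reasons. Hence $x\to_r x^\dagger$. In the other direction, $\cL^M_1(\eta')$ occurs in the restriction of $\cL^M_r(\eta')$ to $M_1T$ for every $\eta'$, and
\[\ch Z^M_r(\eta)=\sum_{0\leq j<p^{r-1}}\ch Z^M_1(\eta-jp\alpha).\]
So $x\to_ry$ implies $y\in\{x,x^\dagger\}+p\Z\alpha$. By \eqref{dagger}, the set $\{x,s_\alpha x\}+p\Z\alpha$ is closed under $\to_r$ and connected by it. This set is the class of $x$ under the moves.

{\it Case (a) in general.} The weight spaces of $Z_r^M(\eta)$ are one-dimensional and are separated by $\alpha^\vee$. We may therefore take $M=SL(2)$ and $\eta=a-1$. Put $d=\min(d_\alpha(x),r)$, and let $St_d$ be the $d$-th Steinberg module. For every integer $b$, Steinberg's tensor product theorem and \eqref{char} give
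\[\cL^M_r(p^db-1)=St_d\otimes\cL^M_{r-d}(b-1)^{[d]},\]
\[\ch Z^M_r(p^db-1)=\ch\bigl(St_d\otimes Z^M_{r-d}(b-1)^{[d]}\bigr).\]
If $d=r$, then $Z_r^M(\eta)$ is simple, and no move applies to $x$. If $d<r$, these formulas reduce us to the previous case, with all differences of weights multiplied by $p^d$. So $\{x,s_\alpha x\}+p^{d+1}\Z\alpha$ is closed under $\to_r$ and connected by it, as required.

{\it Case (d).} Here $\eta=x$, and we may assume $\alpha=\epsilon_1-\epsilon_2$. The odd part of $q(2)$ is a copy of the space of $2\times2$ matrices. Let $M'\subset M$ be the supersubgroup with even part $M_{ev}$ and with odd part $\mathfrak{m}'_1$ formed by the traceless matrices. Let $z=h_\alpha$ be the identity matrix of $gl(2)$. Then
\[[Y,Y']=\mathrm{tr}(YY')z\qquad\text{for } Y,Y'\in\mathfrak{m}'_1 .\]

We first replace $M$ by $M'$. The group $M_{ev}$ acts trivially on $Lie(M)_1/\mathfrak{m}'_1$. Let $E$ be an $M'_rT$-submodule of an $M_rT$-module, and let $\xi\in Lie(M)_1$. Then $E+\xi E$ is an $M'_rT$-submodule, and $\xi$ induces an odd epimorphism $E\to(E+\xi E)/E$. Starting from a simple $E$ and iterating, we see that all $M'_rT$-composition factors of a simple $M_rT$-module are isomorphic up to parity. So $\ch\cL^M_r(\eta)$ is a positive multiple of $\ch\cL_r^{M'}(\eta)$. The characters of $Z^M_r(\eta)$ and $Z^{M'}_r(\eta)$ are also proportional. Hence $M$ and $M'$ define the same relation $\to_r$.

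The scalar $c=\eta(z)$ is constant on $\eta+\Z\alpha$. Mark modules over $(M_{ev})_rT$ by a superscript $0$.

Suppose $c=0$. Then $\cL^{M'}_r(\eta)$ is $\cL^0_r(\eta)$ with $\mathfrak{m}'_1$ acting by zero. Also, $\ch Z_r^{M'}(\eta)$ is proportional to $\ch Z^0_r(\eta)+\ch Z^0_r(\eta-\alpha)$. So $x\to_r x-\alpha$, and the class of $x$ is $x+\Z\alpha$ for both equivalences.

Suppose $c\neq0$. We split off a Clifford module, as is familiar for Takiff superalgebras at nonzero level (compare \cite{kt,ccs}). Let $\Sigma=K^2\otimes K[\theta]$, where $\theta$ is odd, $\theta^2=c$, and $M_{ev}$ acts on $K^2$ through $GL(2)$. Let $Y\in\mathfrak{m}'_1$ act on $\Sigma\otimes\cL^0_r(\eta-\epsilon_1)$ by $Y\otimes\theta\otimes1$. Since $z$ acts on this space by $c$, we obtain an $M'_rT$-module.

The operators $Y\otimes\theta$ generate $End(K^2)\otimes K[\theta]$. Over this superalgebra $\Sigma$ is simple, and its even endomorphisms are scalars. So every submodule of our module has the form $\Sigma\otimes V'$, where $V'$ is a submodule of $\cL^0_r(\eta-\epsilon_1)$. Therefore
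\[\cL^{M'}_r(\eta)=\Sigma\otimes\cL^0_r(\eta-\epsilon_1).\]
Moreover, $\ch Z^{M'}_r(\eta)$ is proportional to $\ch\Sigma\cdot\ch Z^0_r(\eta-\epsilon_1)$. Since $\pair{\eta-\epsilon_1}{\alpha}+1=\pair{x}{\alpha}$, the claim follows from case (a) for $M_{ev}$.
\end{proof}

\section{Linkage for $G_rT$ and for $G$}

We now pass from the Levi supersubgroups to $G$. Fix a finite $r$. For $x\in X+\rho$ and a chamber $C$ put
\[x_C=x-\rho(C)+p^r(\rho_0(C)-\rho_0),\qquad Z_C[x]=Z_{r,C}(x_C).\]
Thus $Z_{C_0}[x]=Z_r(x-\rho)$. The weight
\[x_C-(p^r-1)\rho_0(C)-\rho_1(C)=x-p^r\rho_0\]
does not depend on $C$, and neither does $\dim\mathfrak{u}(x_C)$. By \eqref{char}, the character of $Z_C[x]$ is independent of $C$. So are its composition factors.

Let $\ell^\perp$ be a wall of $C$, with $M$ and $N$ as before. For an $M_rT$-module $V$, let $N_r$ act trivially on $V$ and put
\[J(V)=U_r\otimes_{Dist(M_rN_r)}V.\]
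The functor $J$ is exact by the PBW theorem, and $J(Z^M_{r,C}(x_C))=Z_C[x]$. Tensoring with a character from $p^rX$ is an equivalence on $M_rT$-modules. Hence $x\to_ry$ holds exactly when $\cL^M_{r,C}(y_C)$ occurs in $Z^M_{r,C}(x_C)$.

\begin{lm}\label{wall}
Let $C$ and $C'$ be adjacent along $\ell^\perp$. There is a homomorphism $Z_C[x]\to Z_{C'}[x]$ such that every composition factor of its kernel occurs in some $Z_C[y]$, where $y\approx_rx$ and $x-y$ is a nonempty sum of $C$-positive roots on $\ell$.
\end{lm}
\begin{proof}
By \eqref{char} for $M$, the modules $Z^M_{r,C}(x_C)$ and $Z^M_{r,C'}(x_{C'})$ have the same character. So the $C$-highest weight space of the second has weight $x_C$ and dimension $\dim\mathfrak{u}(x_C)$. It is therefore isomorphic to $\mathfrak{u}(x_C)$ up to parity. This gives a homogeneous homomorphism
\[\psi:Z^M_{r,C}(x_C)\to Z^M_{r,C'}(x_{C'})\]
that is bijective in weight $x_C$. The factors of $\ker\psi$ have the form $\cL^M_{r,C}(y_C)$, where $y\neq x$ and $x\to_ry$. By Proposition \ref{rankone}, $y\approx_rx$.

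The chambers $C$ and $C'$ define the same $N$, so $J(\psi)$ maps $Z_C[x]$ to $Z_{C'}[x]$. Its kernel is filtered by the modules $J(\cL^M_{r,C}(y_C))$, which are quotients of the $Z_C[y]$.
\end{proof}

The proof of the next proposition follows Doty \cite{doty} and \cite[\S6]{mz1}.

\begin{pr}\label{strong}
If $\cL_r(\mu)$ is a composition factor of $Z_r(\lambda)$, then $\mu+\rho\approx_r\lambda+\rho$.
\end{pr}
\begin{proof}
The difference $\lambda-\mu$ is a sum of positive roots. Only finitely many such sums lie below a given one, so we may use induction on $\lambda-\mu$. Assume $\mu\neq\lambda$, and put $x=\lambda+\rho$.

A generic segment from $C_0$ to $-C_0$ gives adjacent chambers $C_0,C_1,\ldots,C_t=-C_0$ and crosses each root hyperplane once. In particular, the $C_{i-1}$-positive roots that change sign at the $i$-th step are $C_0$-positive. Let $\phi_i:Z_{C_{i-1}}[x]\to Z_{C_i}[x]$ be the maps of Lemma \ref{wall}, and let $\phi$ be their composite.

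The target of $\phi$ is free over $Dist(N_{C_0,r})$. The augmentation ideal of this finite-dimensional Hopf superalgebra is nilpotent. Its space of left integrals is one-dimensional, so it is spanned by the PBW monomial of highest weight. Hence every nonzero submodule of $Z_{-C_0}[x]$ meets the highest weight space, which has weight $\lambda$. The radical of $Z_r(\lambda)$ has no vectors of weight $\lambda$. It is therefore contained in $\ker\phi$.

Consequently $\cL_r(\mu)$ occurs in $\ker\phi$, and so in some $\ker\phi_i$. By Lemma \ref{wall}, it occurs in $Z_{C_{i-1}}[y]$ for some $y\approx_rx$ such that $x-y$ is a nonempty sum of positive roots. Then it occurs in $Z_r(y-\rho)$, and induction gives $\mu+\rho\approx_ry$.
\end{proof}

\begin{tr}\label{chains}
Let $G$ be standard.
\begin{enumerate}
\item For $\lambda,\mu\in X$ and finite $r$, we have $\lambda\sim_r\mu$ if and only if $\lambda+\rho\approx_r\mu+\rho$.
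\item For $\lambda,\mu\in X^+$, we have $\lambda\sim\mu$ if and only if $\lambda+\rho\approx_\infty\mu+\rho$.
\end{enumerate}
\end{tr}
\begin{proof}
Necessity in (1) follows from Lemma \ref{generate}, formula \eqref{char} and Proposition \ref{strong}.

For sufficiency, note that every root hyperplane is a wall of some chamber $C$. By Proposition \ref{rankone}, it is enough to show that $x\to_ry$ implies $x-\rho\sim_ry-\rho$. In this situation $J(\cL^M_{r,C}(y_C))$ is a nonzero subquotient of both $Z_C[x]$ and $Z_C[y]$. So the indecomposable modules $Z_r(x-\rho)$ and $Z_r(y-\rho)$ have a common composition factor, and they lie in one block.

Every $r$-move is an $\infty$-move, and a finite chain of $\infty$-moves consists of $r$-moves for all large $r$. Thus (2) follows from (1) and Theorem \ref{comparison}.
\end{proof}

\section{Blocks over classical supergroups}

In this section $G$ is classical and $1\leq r\leq\infty$. It remains to compute the classes of $\approx_r$. We begin with the even moves. Let $W_\Psi$ be the Weyl group of a component $\Psi$ of $\Phi_0$. If $\Psi$ has one root length, all its roots are called short.

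\begin{lm}\label{even}
If $d=d_\Psi(x)<r$, then the class of $x$ under the $r$-moves (E) with $\alpha\in\Psi$ is $W_\Psi x+p^{d+1}\Z\Psi$.
\end{lm}
\begin{proof}
The function $d_\Psi$ is constant on this set, so the set is closed under the moves. Put
\[O=x+p^{d+1}\Z\Psi,\qquad \Psi'=\{\alpha\in\Psi\mid d_\alpha(x)=d\}.\]
The set $\Psi'$ is the same for all points of $O$. So the class of $x$ contains $x+p^{d+1}\Z\Psi'$.

If $\alpha\in\Psi\setminus\Psi'$, then $\alpha$ is not doubled and $s_\alpha x\in O$. It follows that $s_\alpha\Psi'=\Psi'$. The lattice $\Z\Psi'$ is also stable under reflections in the roots of $\Psi'$, so it is $W_\Psi$-stable. If $\Psi'$ contains a short root, then $\Z\Psi'=\Z\Psi$, and the class of $x$ contains $O$.

Suppose that $\Psi'$ contains no short root. The coroots of the short roots span a sublattice of the coroot lattice. Its index is a power of $2$, or is $3$ in type $G_2$, so it is prime to $p$. Hence $v_p(\pair{x}{\alpha})>d$ for all $\alpha\in\Psi$, and $\Psi'$ consists of doubled roots. Then $d=0$, the component $\Psi$ has type $C_m$, and $\Psi'$ is its set of long roots $\pm2\delta_i$.

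For every $y\in x+\sum_ip\Z\delta_i$, the number $\pair{y}{(2\delta_i)}$ is now an odd multiple of $p/2$. So the reflection in $2\delta_i$, followed by translations by $\pm2p\delta_i$, takes $y$ to $y+p\delta_i$. Again the class of $x$ contains $O$.

Finally, the class of $x$ contains $s_\alpha x$ for every $\alpha\in\Psi$: this is a move if $\alpha\in\Psi'$, and $s_\alpha x\in O$ otherwise. The same reasoning applies at each point of $W_\Psi x$, which proves the lemma.
\end{proof}

\begin{pr}\label{typical}
If $x$ is typical, then its $\approx_r$-class is
\[\Bigl(\prod_{d_\Psi(x)<r}W_\Psi\Bigr)x+\sum_{d_\Psi(x)<r}p^{d_\Psi(x)+1}\Z\Psi .\]
\end{pr}
\begin{proof}
Typicality is preserved by $W$ and by translations from $pX$, so no move (O) ever applies. The moves for one component do not change $d_\alpha$ for $\alpha$ in another. Now apply Lemma \ref{even} to each component with $d_\Psi(x)<r$.
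\end{proof}

For atypical weights we need some properties of isotropic roots.

\begin{lm}\label{roots}
Let $\beta$ and $\beta'$ be isotropic roots.
\begin{enumerate}
\item We have $\Z\Phi=\Z\Phi_0+\Z\beta$. Every component $\Psi$ contains a root $\alpha$ with $\pair{\beta}{\alpha}\in\{\pm1,\pm2\}$.
\item If $\beta$ and $\beta'$ are disjoint, then $\beta'(h_\beta)=0$.
\item Suppose that $\beta$ and $\beta'$ are not disjoint, and that $y\in X+\rho$ satisfies $y(h_\beta)=y(h_{\beta'})=0$. Then there is $w\in W$ with $w\beta'=\pm\beta$ and $wy\in y+p\Z\Phi$.
\end{enumerate}
\end{lm}
\begin{proof}
The isotropic roots are as follows.
\begin{itemize}
\item For $GL(m|n)$ and $Q(n)$, they are the odd roots $\epsilon_i-\epsilon_j$.
\item For $SpO(2m|n)$, they are $\pm\delta_i\pm\epsilon_j$.
\item For $D(2|1;\zeta)$, they are $\pm\delta\pm\epsilon_1\pm\epsilon_2$. The even roots are $\pm2\delta,\pm2\epsilon_i$.
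\item For $G(3)$, they are $\pm\delta+\sigma$, where $\sigma$ is a short root of $G_2$. The even roots are $\pm2\delta$ and the roots of $G_2$.
\item For $F(4)$, they are $\frac12(\pm\delta\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3)$. The even roots are $\pm\delta$, $\pm\epsilon_i$ and $\pm\epsilon_i\pm\epsilon_j$.
\end{itemize}
Parts (1) and (2) can be read off from this list.

In (3) we may assume $\beta'\neq\pm\beta$. We claim that, after changing the sign of $\beta'$ if necessary,
\[\beta'=s_\gamma\beta=\beta-c\gamma\qquad\text{with }\gamma\in\Phi_0,\ c\in\{1,2\}.\]
In the infinite series, arrange that $\beta$ and $\beta'$ have a common summand. For $D(2|1;\zeta)$, arrange that they differ in one sign. For $F(4)$, arrange that they differ only in the sign of $\delta$, or only in one or two signs of the $\epsilon_i$. In all these cases $\gamma=\beta-\beta'$ works. For $G(3)$, arrange that they have the same $\delta$-term. Two distinct short roots of $G_2$ differ by a root or by twice a root, and the reflection in that root interchanges them. This proves the claim.

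For $Q(n)$, subtracting the two equations on $y$ gives $\pair{y}{\gamma}=0$ in $K$. In the other cases it gives $(y,\gamma)=0$ in $K$. Our assumptions on $p$ and $\zeta$ ensure that $(\gamma,\gamma)\neq0$ in $K$, so again $\pair{y}{\gamma}=0$ in $K$. Thus $s_\gamma y-y$ lies in $p\Z\gamma$ if $\gamma$ is not doubled, and in $p\Z\frac{\gamma}{2}$ if it is. Take $w=s_\gamma$.
\end{proof}

\begin{pr}\label{atypical}
Let $x$ be atypical, and let $S$ be as in Theorem \ref{main}. For every $r$, the $\approx_r$-class of $x$ is $\Omega=W(x+\Z S)+p\Z\Phi$.
\end{pr}
\begin{proof}
Let $y$ be any atypical element, say $y(h_\beta)=0$. Since $\beta(h_\beta)=0$, the class of $y$ contains $y+\Z\beta$. Let $\Psi$ be a component of $\Phi_0$. By Lemma \ref{roots}(1), some $y'\in\{y,y+\beta\}$ has $d_\Psi(y')=0$. For $\eta\in p\Z\Psi$, Lemma \ref{even} then gives
\[y\approx_ry'\approx_ry'+\eta\approx_ry+\eta .\]
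Since $(y+\eta)(h_\beta)=0$, we can repeat this for the other components. So the class of $y$ contains $y+p\Z\Phi_0+\Z\beta$, and hence $y+p\Z\Phi$.

The class of $y$ also contains $s_\alpha y$ for every $\alpha\in\Phi_0$. Indeed, either $d_\alpha(y)=0$ and this is a move, or $s_\alpha y\in y+p\Z\alpha$. All the elements obtained are atypical again, so the class of $y$ contains $Wy+p\Z\Phi$. By Lemma \ref{roots}(2), the elements of $x+\Z S$ are atypical and equivalent to $x$. Hence $\Omega$ is contained in the class of $x$.

It remains to show that $\Omega$ is closed under the moves. This is clear for (E). Consider a move $y\mapsto y+\beta'$ of type (O) with $y\in\Omega$. Both $\Omega$ and the set of moves are $W$-stable, so we may assume $y\in x+\Z S+p\Z\Phi$. Then $y(h_\beta)=0$ for all $\beta\in S$.

If $\beta'$ were disjoint from every root of $S$, we would have $x(h_{\beta'})=y(h_{\beta'})=0$, contrary to the maximality of $S$. So Lemma \ref{roots}(3) applies to $\beta'$ and some $\beta\in S$. It gives $w\in W$ with
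\[w(y+\beta')\in y\pm\beta+p\Z\Phi\subset\Omega .\]
Therefore $y+\beta'\in\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Theorem \ref{chains}(2) with Propositions \ref{typical} and \ref{atypical} for $r=\infty$. In the typical case, note that $W_\Psi$ fixes $x$ if $d_\Psi(x)=\infty$.
\end{proof}

The same propositions, together with Theorem \ref{chains}(1), give the blocks of every $G_rT$. In particular we have the following.

\begin{cor}
Let $\lambda,\mu\in X^+$ with $\lambda+\rho$ atypical. Then $\lambda\sim\mu$ if and only if $\lambda\sim_1\mu$. If $G$ is orthosymplectic or exceptional, it has only finitely many atypical blocks.
\end{cor}
\begin{proof}
The set $\Omega$ does not depend on $r$. It is a union of cosets of $p\Z\Phi$, and this lattice has finite index in $X$ in the cases named.
\end{proof}

For the infinite series, part (2) of Theorem \ref{main} can be written in coordinates. For $a\in\Z[\frac12]$, let $[a]$ be its residue modulo $p$, regarded as a basis element of the free abelian group on $\mathbb{F}_p$. Define $c(\lambda)$ as follows.
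\begin{itemize}
\item For $GL(m|n)$, put $a_i=\lambda_i+m+1-i$ for $1\leq i\leq m$ and $b_j=j-\lambda_{m+j}$ for $1\leq j\leq n$. Set $c(\lambda)=\sum[a_i]-\sum[b_j]$.
\item For $SpO(2m|n)$, write $\lambda+\rho=\sum a_i\delta_i+\sum b_j\epsilon_j$. Set $c(\lambda)=\sum[a_i^2]-\sum[b_j^2]$.
\item For $Q(n)$, put $a_i=\lambda_i$. Set $c(\lambda)=\sum([a_i]-[-a_i])$.
\end{itemize}
We call the numbers $a_i,b_j$ the {\it entries} of $\lambda+\rho$. Let $|\lambda|$ be the sum of the coordinates of $\lambda$.

\begin{cor}\label{cores}
Let $G$ belong to one of the three series, and let $\lambda,\mu\in X^+$ with $\lambda+\rho$ atypical. Then $\lambda\sim\mu$ if and only if $c(\lambda)=c(\mu)$ and $\lambda-\mu\in\Z\Phi$.

The last condition means $|\lambda|=|\mu|$ for $GL(m|n)$ and $Q(n)$. For $SpO(2m|n)$ it means $|\lambda|\equiv|\mu|\pmod2$ if $n$ is even, and it always holds if $n$ is odd.
\end{cor}
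\begin{proof}
Put $x=\lambda+\rho$ and $y=\mu+\rho$. An isotropic root $\beta$ with $x(h_\beta)=0$ involves two entries whose contributions to $c(\lambda)$ cancel. They still cancel after a multiple of $\beta$ is added. Since $c$ is also invariant under $W$ and under translations from $pX$, necessity follows from Theorem \ref{main}.

Conversely, choose maximal sets $S$ for $x$ and $S'$ for $y$. By maximality, $c(\lambda)$ determines the residues of the $a_i$ and of the $b_j$ not involved in $S$, up to order and, for $SpO(2m|n)$, up to sign. For $Q(n)$, at most one of these residues is zero, and the parity of $n$ decides whether it is present. The same holds for $y$, so $|S|=|S'|$.

Add elements of $\Z S$ to $x$ and of $\Z S'$ to $y$, so that all entries involved in $S$ and $S'$ become zero modulo $p$. Then there is $w\in W$ with $y-wx\in pX$. For $SpO(2m|n)$ with $n$ even, the restriction on sign changes in $W$ is harmless, because some $b_j$ is now zero modulo $p$. Finally, $X/\Z\Phi$ has no $p$-torsion, so $y-wx\in pX\cap\Z\Phi=p\Z\Phi$. Theorem \ref{main} gives $\lambda\sim\mu$.
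\end{proof}

\begin{rem}
For $GL(m|n)$ and split $SpO(2m|n)$, Theorem \ref{main} holds over every field of odd characteristic. Indeed, their simple modules are absolutely simple (see \cite{sh2}), and $Ext^1$ commutes with extension of the ground field.
\end{rem}

\begin{rem}\label{recover}
The main theorem of \cite{mz1} follows from Theorem \ref{chains}. For $GL(m|n)$ the weight $\rho_1$ is $W$-invariant. By Lemma \ref{even} and Donkin's theorem, the moves (E) therefore cut out the blocks of $G_{ev}$ on dominant weights. Given a chain of moves from $\lambda+\rho$ to $\mu+\rho$, add $p^r\nu_1-\rho$ to all its terms, with $r$ large. All terms become dominant. Each step is then a step by an odd root of the required kind, or stays in one $G_{ev}$-block. The two ends lie in the $G_{ev}$-blocks of $\lambda$ and $\mu$.
\end{rem}

Lemma \ref{twist} leaves the category of polynomial representations, so our method does not give the blocks of the Schur superalgebras. It is natural to ask whether their atypical blocks are also determined by the invariants of Corollary \ref{cores}.

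\end{document}
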